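# Reconstruction of Feynman Integral Reduction Coefficients with a Near-Optimal Number of Probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of integration-by-parts (IBP) reduction with many scales is dominated by rational functions. FIRE 6.5 lowered it with faster simplification libraries, and FIRE 7 avoids simplification by reconstructing the result from finite-field probes. For a function with $T$ terms and degree $D$ in $n$ variables, existing sparse methods need of order $DT$ probes in the worst case. We present an algorithm that needs $2T+O(D^2\log 2n)$ probes for every function and works with machine-size primes. Two variants bring the leading coefficient from 2 to 1, or arbitrarily close to it, in polynomial time. One applies to functions containing a fixed fraction of the possible monomials, and the other to arbitrary functions over sufficiently large primes. No algorithm can use fewer than $T-1$ probes.

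**METHOD SUMMARY**

*Nature of problem:* Finding the simplified form of a rational function that can be evaluated modulo a prime, for example by solving an IBP system numerically.

*Solution method:* A weighted rescaling splits the numerator and denominator into sparse blocks, and each block stops costing probes as soon as it is identified.

*Restrictions:* The algorithm has not been implemented, and no timings are reported. All probe counts given for it are derived.

## 1. Introduction

Multi-loop calculations rely on IBP identities [1] to express Feynman integrals through master integrals, usually with the Laporta algorithm [2]. The coefficients are rational functions of the spacetime dimension and the kinematic invariants, and keeping them simplified takes most of the time in multi-scale problems. Smirnov and Zeng gained up to a factor of about 9 in FIRE 6.5 [3] by using FLINT and Symbolica for this task. Factorized denominators have since brought further gains [4], and sparse GCD algorithms have improved [5]. In all these approaches the cost depends on the size of intermediate expressions.

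The modular approach [6, 7], automated in FIRE 7 [8], removes this dependence. The system is solved at numerical points modulo a prime $p$, and the coefficients are reconstructed from these *probes*. The standard hardware-independent measure of a reconstruction method is the number of probes it needs.

A polynomial with $T$ terms can be recovered from $2T+1$ probes by the Ben-Or–Tiwari algorithm with early termination [9, 10]. Rational functions are more expensive, because a probe does not separate the numerator from the denominator. The methods of Refs. [11–14] perform a univariate reconstruction for each polynomial value, which gives of order $DT$ probes at degree $D$ (see Ref. [15] for a recent account). The balanced Zippel method of FIRE 7 [16] needs $O(nDT)$ probes in $n$ variables. FireFly [17] removes solved coefficients from its equations, but in general it shifts the variables, which destroys sparsity. Its stated guarantee is the number of monomials allowed by the degrees. Maier's scaling method [18] also pays for all allowed monomials.

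In this paper, we remove the factor $D$ and then the factor 2. Let $f=P/Q$, where $P,Q\in\mathbb F_p[x_1,\dots,x_n]$ are nonzero and coprime and have $T$ terms together. We are given a bound $D\ge1$ on their total degrees. A probe returns $f(x)$ unless $E(x)=0$, where $E$ is a nonzero multiple of $Q$ of degree $D_E$ that collects the pivots of the solver. We fix an error tolerance $\delta\in(0,1)$, on which all constants may depend.

**Theorem 1.** *With probability at least $1-\delta$, the polynomials $P$ and $Q$ can be found, up to a common constant, at the following costs. In (a) and (b), a primitive root modulo $p$ is supplied.*

*(a) For every $f$, with $T$ unknown,*
$$2T+O(D^2\log 2n)$$
*probes suffice if $p>(D+1)^n$ and $p$ exceeds a fixed polynomial in $n,D,T,D_E$. The other work consists of $T$ discrete logarithms and expected time polynomial in $n,D,T,\log p$.*

*(b) Fix $n\ge2$, let $P$ and $Q$ have degree at most $h\ge1$ in each variable, and put $N=(h+1)^n$. Then*
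$$T+O(N/\log N)$$
*probes suffice if $p$ exceeds a fixed polynomial in $N$ and $D_E$. The other work is polynomial in $N$ and $\log p$. The count is $(1+o(1))T$ as $h\to\infty$ whenever $T/N$ stays bounded away from zero.*

*(c) For every $f$, given $\tau\ge T$ and $0<\varepsilon\le1$,*
$$T+\varepsilon\tau+O(D^2/\varepsilon^2)$$
*probes suffice if $\log p\ge c\,(D^3\varepsilon^{-4}\log 2n+\log(1+D_E))$, for a suitable constant $c$. The other work takes expected time polynomial in $n,D,\tau,\log p$.*

Section 3.4 shows that $T-1$ probes are necessary even when the monomials are known in advance. The leading terms in (b), and in (c) with $\tau=T$ and small $\varepsilon$, therefore cannot be improved. To our knowledge, (a) is the first bound for general rational functions with polynomial running time in which $T$ is not multiplied by the degree. Parts (b) and (c) go below the Ben-Or–Tiwari count even for polynomials.

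Several ingredients are borrowed. Pruning of solved coefficients comes from Refs. [10, 17], and normalization along a line through a fixed point from Ref. [11]. Weights that isolate a leading monomial are used for GCDs in Refs. [19, 20]. For functions with a constant term, (a) essentially amounts to FireFly's pruning combined with multivariate Ben-Or–Tiwari interpolation. What we add is a scheme that is correct for any weights, a proof that its overhead is additive for every function, and rules that identify a block of $t$ terms from $t+1$ values.

We note that one can also change the function to be reconstructed, using known denominators [21], relations among coefficients [22], partial fractions [23] or intermediate bases [24]. Such methods reduce $T$ itself and are complementary to this work.

## 2. Sources of overhead in rational function reconstruction

We repeatedly use the Schwartz–Zippel lemma: a nonzero polynomial of degree $k$ vanishes at a uniformly random point with coordinates in $\mathbb F_p^*$ with probability at most $k/(p-1)$. We also use that a reduced univariate fraction with both degrees at most $k$ is determined by $2k+1$ values and can be computed by the extended Euclidean algorithm [25].

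### 2.1. Loss of sparsity

Instead of shifting the variables, choose weights $e\in\mathbb Z_{\ge0}^n$ and write
$$\hat P_y(z)=P(z^{e_1}y_1,\dots,z^{e_n}y_n)=\sum_b P_b(y)\,z^b,\qquad \hat Q_y(z)=\sum_b Q_b(y)\,z^b ,$$
with $\hat Q_y$ defined in the same way. Let $\Delta$ be a known bound on $e\cdot\alpha$ over the exponents $\alpha$ of $P$ and $Q$.

We call the nonzero $P_b$ and $Q_b$ *blocks*. Their number is $B\le\min(T,2\Delta+2)$. Each term belongs to exactly one block, so the term counts $t(g)$ of the blocks $g$ add up to $T$.

A point $y$ is *good* if no block vanishes at $y$ and $\hat P_y,\hat Q_y$ have no common factor other than a power of $z$.

**Lemma 2.** *(i) There is a nonzero polynomial $R_1(y)$ of degree at most $2\Delta D$ such that $y$ is good whenever $R_1$ and all blocks are nonzero at $y$.*

*(ii) There is a nonzero polynomial $R_2(\sigma,y)$ of degree at most $2D^2$ such that $P(\sigma+\theta(y-\sigma))$ and $Q(\sigma+\theta(y-\sigma))$ are coprime in $\mathbb F_p[\theta]$ whenever $R_2(\sigma,y)\ne0$.*

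*Proof.* The substitution $y_i\mapsto z^{e_i}y_i$ is an automorphism of $\mathbb F_p[y,z,z^{-1}]$, so it preserves coprimality. Divide each of $\hat P_y,\hat Q_y$ by its lowest power of $z$. By Gauss's lemma, the results are coprime in $\mathbb F_p(y)[z]$. Let $R_1$ be their resultant, or 1 if either is independent of $z$. The Sylvester matrix has size at most $2\Delta$ and entries of degree at most $D$, which gives the degree bound. A common factor after specialization forces $R_1(y)=0$.

For (ii), put $v=y-\sigma$ and argue in the same way with the automorphism $\sigma\mapsto\sigma+\theta v$ of $\mathbb F_p[\sigma,v,\theta]$. The Sylvester matrix now has size at most $2D$. ∎

### 2.2. Re-sampling cost

Once a block is known, it should cost no further probes. The next lemma shows that this can be arranged exactly.

**Lemma 3.** *Let $y$ be good. Suppose that the values at $y$ of all but $u$ blocks are known, where $u<B$. Then $u$ successful probes of $f(z^{e_1}y_1,\dots,z^{e_n}y_n)$ at independent random $z\in\mathbb F_p^*$ determine the remaining values, unless a nonzero polynomial of degree at most $2\Delta u$ vanishes at the chosen values of $z$.*

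*Proof.* Each probe gives the equation $\hat P_y(z)-f\,\hat Q_y(z)=0$, which is linear in the unknown values. After multiplication by $\hat Q_y(z)$, an unknown $P_b$ has coefficient $z^b\hat Q_y$, and an unknown $Q_b$ has coefficient $-z^b\hat P_y$. Call these polynomials $\phi_1,\dots,\phi_u$.

A linear relation among them reads $A\hat Q_y=C\hat P_y$, where $A$ and $C$ contain only the powers of $z$ belonging to unknown blocks of $P$ and $Q$, respectively. Since $y$ is good, $(A,C)=\rho\,(\hat P_y,\hat Q_y)$ for a Laurent polynomial $\rho(z)$. Every power of $z$ in $C$ also occurs in $\hat Q_y$, so comparing highest and lowest powers shows that $\rho$ is constant. A known block has coefficient zero in $(A,C)$ and a nonzero coefficient in $(\hat P_y,\hat Q_y)$. Hence $\rho=0$.

The $\phi_k$ are therefore linearly independent. Expanding along a row and using induction on $u$ shows that $\det(\phi_k(z_i))$ is a nonzero polynomial in $z_1,\dots,z_u$. Its degree is at most $2\Delta u$. ∎

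### 2.3. Cost of locating the monomials

Choose $w\in(\mathbb F_p^*)^n$ such that the numbers $w^\alpha$ are distinct for all exponents of total degree at most $D$. Our default is $w_i=\gamma^{(D+1)^{i-1}}$, with $\gamma$ a primitive root and $p>(D+1)^n$. Then $\alpha$ is read off from the discrete logarithm of $w^\alpha$.

Draw $a\in(\mathbb F_p^*)^n$ at random and set $y_j=(a_1w_1^j,\dots,a_nw_n^j)$. A block $g=\sum_\alpha c_\alpha x^\alpha$ takes the values
$$v_j=g(y_j)=\sum_\alpha c_\alpha a^\alpha (w^\alpha)^j .$$
For a set $S$ of exponents, let $\Lambda_S(\xi)=\prod_{\alpha\in S}(\xi-w^\alpha)$. For any polynomial $\lambda(\xi)=\sum_i\lambda_i\xi^i$,
$$\sum_i\lambda_iv_i=\sum_\alpha c_\alpha\,\lambda(w^\alpha)\,a^\alpha. \tag{1}$$

Fix a family $\mathcal S$, possibly empty, of nonempty candidate sets of exponents of total degree at most $D$. After $v_j$ arrives, the block is declared *closed* if one of the following rules applies.

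**Rule 1** [9, 10]. We have $j=2k\ge2$ and $\det(v_{r+s})_{0\le r,s\le k}=0$. The kernel of this matrix gives $\Lambda_{\operatorname{supp}g}$, whose roots give the exponents.

**Rule 2.** The left side of (1) vanishes for $\lambda=\Lambda_S$, for some $S\in\mathcal S$ with $|S|=j$. We conclude that $\operatorname{supp}g\subseteq S$.

In either case, the coefficients follow from a Vandermonde system. Define
$$\ell(g)=\min\Big(\{2t(g)\}\cup\{|S|:S\in\mathcal S,\ \operatorname{supp}g\subseteq S\}\Big).$$

**Lemma 4.** *Except with probability $D\,(t(g)^2+|\mathcal S|)/(p-1)$, the block $g$ closes at $j=\ell(g)$ and is recovered correctly.*

*Proof.* Put $t=t(g)$. By the Cauchy–Binet formula, the Hankel determinant of size $k$ equals
$$\sum_{S\subseteq\operatorname{supp}g,\ |S|=k}V_S^2\prod_{\alpha\in S}c_\alpha a^\alpha ,$$
where $V_S\ne0$ is the Vandermonde determinant of the $w^\alpha$ with $\alpha\in S$.

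This vanishes for $k=t+1$. For $k\le t$ it is a nonzero polynomial in $a$ of degree at most $kD$, because the $k$ lexicographically largest exponents contribute a monomial that occurs only once. These degrees add up to at most $Dt^2$. If none of these determinants vanishes, Rule 1 first applies at $j=2t$. The kernel is then one-dimensional and contains $\Lambda_{\operatorname{supp}g}$.

For Rule 2, the right side of (1) is zero if $\operatorname{supp}g\subseteq S$. Otherwise it is a nonzero polynomial in $a$ of degree at most $D$. ∎

A wrong candidate set thus costs computing time but no probes.

### 2.4. The algorithm

Draw a second random point $\sigma\in(\mathbb F_p^*)^n$. We compute all blocks divided by the constant $Q(\sigma)$, which does not affect the two rules. *Round* $j=0,1,2,\dots$ works at $y=y_j$ and has three steps.

1. **Sampling.**
   - In round 0, probe at $z=1,\dots,2\Delta+1$ and interpolate $\hat P_y/\hat Q_y$. This gives the list of blocks and their values up to a common factor. The indices $b$ are found up to a common shift, which cancels in Lemma 3.
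   - In later rounds, evaluate the closed blocks from their formulas and find the open ones by Lemma 3. If no block is closed yet, assign the value 1 to one block and find the others by Lemma 3.
2. **Normalization, only if no block is closed yet.** Probe $f(\sigma+\theta(y_j-\sigma))$ at $\theta=0,\dots,2D$ and interpolate in $\theta$. The denominator at $\theta=1$ and $\theta=0$ gives $Q(y_j)/Q(\sigma)$. Rescale all block values so that those of $Q$ add up to this number.
3. **Closing.** Apply the rules to every open block. When all blocks are closed, output the sums of the blocks of $P$ and of $Q$.

**Proposition 5.** *Let $\ell_{\min}=\min_g\ell(g)$. The algorithm returns $P/Q(\sigma)$ and $Q/Q(\sigma)$ after at most*
$$M=\sum_g\ell(g)+(2\Delta+1)+(2D+1)(\ell_{\min}+1) \tag{2}$$
*probes, except with probability at most*
$$\eta=\frac{M D_E+TD\,(3T+8\Delta+4D+|\mathcal S|)}{p-1}. \tag{3}$$

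*Proof.* We may assume $\eta<1$, so that the prescribed values of $z$ and $\theta$ are distinct modulo $p$.

Consider the ideal run in which every block $g$ closes in round $\ell(g)$. Round 0 samples $2\Delta+1$ points. Round $j\ge1$ samples at most as many points as there are blocks with $\ell(g)\ge j$, and these numbers add up to $\sum_g\ell(g)$. Step 2 is executed in rounds $0,\dots,\ell_{\min}$. This gives (2).

The ideal run has at most $2T$ rounds. By induction on $j$ and Lemmas 2–4, the actual run agrees with it unless one of the following nonzero polynomials vanishes.

| Polynomials | Bound on the sum of degrees |
|---|---|
| $E$ at the probe points | $MD_E$ |
| the blocks at the points $y_j$ | $2T^2D$ |
| $R_1(y_j)$ and $R_2(\sigma,y_j)$ | $4T\Delta D+4TD^2$ |
| the determinants of Lemma 3 | $4T\Delta$ |
| the polynomials of Lemma 4 | $T^2D+TD\lvert\mathcal S\rvert$ |

Each pair $(\sigma,y_j)$ is uniformly distributed, as is each probe point of Step 1. In Step 2, $E(\sigma+\theta(y-\sigma))$ is a nonzero polynomial in $(\sigma,y)$, as setting $y=\sigma$ shows. The first row also ensures $Q(\sigma)Q(y_j)\ne0$ in Step 2, since $Q$ divides $E$. The random values of $z$ are independent of $a$. The Schwartz–Zippel lemma and a union bound now give (3). ∎

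A round with $u$ open blocks needs $O(T+\Delta u+u^3)$ field operations for Lemma 3, which sums to $O(T^2+\Delta T+B^2T)$. Rule 1 is tested by the Berlekamp–Massey algorithm in $O(t(g)^2)$ operations per block. The univariate interpolations, root finding and Vandermonde systems take expected polynomial time [25].

## 3. Probe counts

Each part of Theorem 1 follows from Proposition 5 by a choice of weights and candidate sets.

### 3.1. Arbitrary functions

With $\mathcal S=\emptyset$, the sum in (2) is exactly $2T$. It remains to make $\ell_{\min}$ small while keeping the weights small. We use an isolation lemma in the spirit of Ref. [26], proved with the perturbation argument of Ref. [27].

**Lemma 6.** *Let $\mathcal A$ be a nonempty set of exponents of total degree at most $D$. Draw the $e_i$ independently with $\Pr(e_i=k)=(1-q)q^k$ for $k\ge0$, where $q=2D/(2D+1)$. Then $e\cdot\alpha$ has a unique maximizer in $\mathcal A$ with probability at least $1/2$.*

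*Proof.* Let $\mu_i(e)$ be the smallest $i$-th coordinate of a maximizer, and let $e^{(i)}$ be $e$ with $e_i$ increased by one. If $\alpha$ is a maximizer for $e$ and $\beta$ is one for $e^{(i)}$, then
$$e\cdot\beta+\beta_i\ \ge\ e\cdot\alpha+\alpha_i\ \ge\ e\cdot\beta+\alpha_i ,$$
so $\beta_i\ge\alpha_i$. Hence $\mu_i(e^{(i)})-\mu_i(e)\ge0$, and this difference is at least 1 if two maximizers for $e$ differ in coordinate $i$.

The probability that $e^{(i)}$ takes a given value is at most $1/q$ times the probability that $e$ does. Thus $\mathbb E\,\mu_i(e^{(i)})\le q^{-1}\mathbb E\,\mu_i(e)$. Since $\sum_i\mu_i(e)\le D$, a tie has probability at most $(q^{-1}-1)D=1/2$. ∎

*Proof of Theorem 1(a).* Draw $e$ as in Lemma 6, and redraw if some $e_i$ exceeds $(2D+1)\ln 4n$. A redraw costs no probes and has probability at most $1/4$, because $\Pr(e_i\ge k)\le\exp(-k/(2D+1))$. For an accepted $e$ we may take
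$$\Delta\le D(2D+1)\ln4n .$$
By Lemma 6 for the support of $Q$, the top block of $Q$ is then a single term with probability at least $1-\frac{1/2}{3/4}=\frac13$.

Run the algorithm with $\mathcal S=\emptyset$. If no block is closed after round 2, abandon the attempt and start again with new random choices. An abandoned attempt costs at most $3(2\Delta+1)+3(2D+1)$ probes. An attempt that continues has $\ell_{\min}=2$ and costs at most
$$2T+(2\Delta+1)+3(2D+1). \tag{4}$$

We allow $r=\lceil\log_{3/2}(2/\delta)\rceil$ attempts. The failure probability is at most $(2/3)^r+r\eta$. The numerator of $\eta$ is bounded by a polynomial in $n,D,T,D_E$, so this is at most $\delta$ for the stated primes. ∎

For $n=5$, $D=100$, $T=10^6$, $D_E=10^7$ and $p\approx2^{64}$, Eq. (3) gives $\eta<3\times10^{-5}$ for an attempt with $\ell_{\min}=2$.

### 3.2. Functions of positive density

To remove the factor 2, we make the blocks small enough for Rule 2 to try every possible support.

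*Proof of Theorem 1(b).* Put $D=nh$. Choose an integer $1\le m\le h+1$, let $k=\lceil(h+1)/m\rceil$, and set
$$e_1=1,\qquad e_2=k,\qquad e_i=(k+1)(h+1)^{i-2}\quad(i\ge3).$$
On the box $\{0,\dots,h\}^n$, the value of $e\cdot\alpha$ determines $\alpha_3,\dots,\alpha_n$ and $\alpha_1+k\alpha_2$. It therefore fixes $\alpha_1$ modulo $k$, and each level set has at most $\lceil(h+1)/k\rceil\le m$ points. The largest value is
$$\Delta=(k+1)\big((h+1)^{n-1}-1\big).$$
Since $k+1\le3(h+1)/m$, we have $\Delta+1\le3N/m$.

Let $\mathcal S$ consist of all nonempty subsets of level sets, so that $|\mathcal S|\le 3N2^m$. Every block then has $\ell(g)=t(g)\le m$ and is closed by Rule 2, without discrete logarithms. Equation (2) becomes
$$M\le T+\frac{6N}{m}+(2D+1)(m+1). \tag{5}$$

Take $m=\min(h+1,\lceil\log_2N\rceil)$. For fixed $n\ge2$, the last two terms are $O(N/\log N)$. Also $|\mathcal S|\le6N^2$ and $(D+1)^n\le n^nN$. The search in Rule 2 is thus polynomial in $N$, and $\eta\le\delta$ for the stated primes. ∎

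### 3.3. Large primes

For very sparse functions, exhaustive search is too slow. We replace it by lattice reduction, with a union bound of the kind used for subset sums [28]. The LLL algorithm [29] finds, in polynomial time, a nonzero vector of an integer lattice of rank $j+1$ that is at most $2^{j/2}$ times as long as the shortest one.

*Proof of Theorem 1(c).* We may assume $\tau\le2(n+1)^D$, since this number bounds $T$. Set
$$R=\Big\lfloor\frac{\varepsilon\tau}{4D}\Big\rfloor,\qquad L=\Big\lceil\frac{16D}{\delta\varepsilon^2}\Big\rceil .$$
Draw $e$ uniformly from $\{0,\dots,R\}^n$ and take $\Delta=RD\le\varepsilon\tau/4$.

*Most terms lie in small blocks.* Two distinct exponents have the same weight with probability at most $1/(R+1)<4D/(\varepsilon\tau)$. A given term therefore shares its block with at most $4D/\varepsilon$ others on average. By Markov's inequality, its block has more than $L$ terms with probability at most $4D/(\varepsilon L)\le\delta\varepsilon/4$. Let $H$ be the number of terms in such blocks. A second use of Markov's inequality gives $H\le\varepsilon T/2$ with probability at least $1-\delta/2$.

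*A replacement for Rule 2.* Let $w_1,\dots,w_n$ be the first $n$ primes, and put $U=w_n^D$ and $G=2^L(1+U)^L$. For the stated primes, $p>2G+1$. The $w^\alpha$ are then distinct integers below $p$, and $\alpha$ is recovered by trial division.

In round $j$, for $1\le j\le L$, apply LLL to the lattice
$$\Big\{\lambda\in\mathbb Z^{j+1}:\ \sum_{i=0}^j\lambda_iv_i\equiv0 \pmod p\Big\}$$
of each open block. If the vector found has length at most $G$, close the block and take the roots of $\lambda(\xi)$ modulo $p$ as the numbers $w^\alpha$.

There are at most $(2G+1)^{L+1}$ integer polynomials of degree at most $L$ with coefficients bounded by $G$ in absolute value. Apply (1) to each of them. Except with probability $D(2G+1)^{L+1}/(p-1)$ per block, every such $\lambda$ annihilating the $v_i$ vanishes modulo $p$ at all $t=t(g)$ points $w^\alpha$ of the block. Assume this.

- If $j<t$, a nonzero lattice vector of length at most $G$ would be a nonzero polynomial modulo $p$ with more roots than its degree. The new rule therefore does not apply.
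- If $j=t\le L$, the integer polynomial $\Lambda_{\operatorname{supp}g}$ lies in the lattice and has length at most $(1+U)^t$. LLL thus returns a vector of length at most $G$. Modulo $p$ it is nonzero, has degree at most $t$ and vanishes at the $t$ points $w^\alpha$. It has exactly the required roots.

*The count.* Proposition 5 now holds with $\ell(g)=t(g)$ if $t(g)\le L$, with $\ell(g)=2t(g)$ otherwise, and with $|\mathcal S|$ replaced by $(2G+1)^{L+1}$. Since $H<T$, some block has at most $L$ terms. Hence
$$M\le T+H+2\Delta+1+(2D+1)(L+1)\le T+\varepsilon\tau+O(D^2/\varepsilon^2).$$
Finally,
$$\log(2G+1)^{L+1}=O(L^2D\log2n)=O(D^3\varepsilon^{-4}\log2n).$$
The logarithms of $T$, $\Delta$ and $M$ obey the same bound, so $\eta\le\delta/2$ for a suitable $c$. ∎

### 3.4. Lower bound

**Proposition 7.** *Suppose $p-1\ge\max(2T,4nD)$. Draw a function uniformly among the reduced fractions whose numerator and denominator have the same supports as $P$ and $Q$. An algorithm that makes at most $T-2$ probes identifies it with probability less than $6/(p-1)$, even if it is adaptive, randomized and given the supports.*

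*Proof.* Treat the $T$ coefficients as indeterminates. For each variable $x_i$ occurring in both polynomials, their resultant in $x_i$ is nonzero, because it is nonzero for $P$ and $Q$. Choose one of its nonzero coefficients with respect to the other variables. This is a polynomial of degree at most $2D$ in the indeterminates. If none of these at most $n$ polynomials vanishes, the pair is coprime.

At least half of the $(p-1)^T$ coefficient vectors therefore give coprime pairs, and these define at least $(p-1)^{T-1}/2$ different functions. A probe has at most $p+1$ outcomes, counting failure. For fixed random choices, the algorithm thus has at most $(p+1)^{T-2}$ possible outputs. Its success probability is at most
$$\frac{2}{p-1}\Big(1+\frac{2}{p-1}\Big)^{T-2}<\frac6{p-1}. \qquad ∎$$

### 3.5. Explicit examples

**A sparse family.** Let the supports of $P$ and $Q$ each meet every axis-parallel line of $\{0,\dots,h\}^n$ exactly once. For instance, take the exponents whose sum is $1$ modulo $h+1$ for $P$, and $2$ modulo $h+1$ for $Q$. Then $T=2(h+1)^{n-1}$.

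The last step of the balanced Zippel method samples a grid. Its size is the larger of the two term counts in the first $n-1$ variables, times the number of Thiele points in the last variable [16]. For any ordering of the variables, these numbers are $T/2$ and at least $2h+1$. Even if one row of the grid is reused, this step costs at least $hT$ probes.

For our algorithm, take $e=(0,1,\dots,1)$, $D=nh$ and $\Delta=(n-1)h$. The lowest block of $Q$ is its single term on the $x_1$ axis. Equation (4) gives at most $2T+(8n-2)h+4$ probes.

| $n$ | $h$ | $T$ | Balanced Zippel, at least | This work, at most |
|---|---|---|---|---|
| 4 | 20 | 18,522 | 370,440 | 37,648 |
| 5 | 20 | 388,962 | 7,779,240 | 778,688 |
| 5 | 40 | 5,651,522 | 226,060,880 | 11,304,568 |

*Table 1. Probe counts in one prime field, calculated from the formulas above. The ratio grows like $h/2$.*

**A dense function.** The test function
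$$\frac{(1+x_1+\dots+x_5)^{17}-1}{x_4-x_2+(x_1x_2x_3x_4x_5)^{10}}$$
of Ref. [17] has $T=26{,}336$. Take $e=(1,\dots,1)$ and $D=\Delta=50$. For each total degree, let $\mathcal S$ contain the set of all exponents of that degree. Then $\sum_g\ell(g)=26{,}339$ and $\ell_{\min}=2$, so (2) gives 26,743 probes. The published FireFly count is 26,435.

Both counts are within 2% of $T$, so there is nothing to gain on this function. We also claim no gain when $T$ is of order $D^2$ or smaller, where the additive terms can dominate.

## 4. Usage in IBP reduction

### 4.1. Reduction tables

One run of an IBP solver evaluates all coefficients of a table at once, so they should share their probe points.

**Corollary 8.** *Consider $K$ nonzero coefficients, each with at most $T$ terms. Let $D$ bound the degrees of all numerators and of the least common multiple of the denominators. Under the conditions of Theorem 1(a), with the polynomial bound on $p$ multiplied by $K$, the whole table can be reconstructed from*
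$$2T\big(1+\ln(2\Delta+2)\big)+O(D^2\log2n)$$
*runs, where $\Delta\le D(2D+1)\ln4n$.*

*Proof.* Apply Lemma 6 to the least common multiple. The top block of a product is the product of the top blocks. If that of the least common multiple is a monomial, so is that of every denominator.

Use the same random choices for all coefficients, and restart unless each has a closed block after round 2. A block that is open in round $j\ge1$ has at least $j/2$ terms. Each coefficient therefore needs at most $\min(2\Delta+2,\,2T/j)$ of the shared points of that round. The sum over $j\le2T$ is at most
$$\int_0^{2T}\min(2\Delta+2,\,2T/x)\,dx=2T\big(1+\ln(2\Delta+2)\big).$$
The failure bound (3) is multiplied by $K$. ∎

For whole tables, the factor $D$ is thus replaced by a logarithm.

### 4.2. Practical choices

**Primes.** For $p=2^{64}-2^{32}+1$, the largest prime factor of $p-1$ is 65537, so discrete logarithms are cheap. The condition $p>(D+1)^n$ allows nine variables at degree 100. With such a prime, the search of Section 3.2 is limited to small $m$. Part (c) requires primes far beyond machine size. Its role is to show that the factor 2 is not an obstacle in principle.

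**Weights.** Proposition 5 holds for any weights. Small ones should be tried first, since they keep $\Delta$ and the linear systems small.

**Rational coefficients.** The first prime reveals the supports of the blocks, which can be placed in $\mathcal S$. Each further prime that preserves the supports and coprimality then costs $T+O(\Delta+D)$ probes, with the weights found in Section 3.1.

**Simplification of expressions.** The strings that FIRE 6.5 passes to its simplifier can themselves be probed. An expression with $s$ arithmetic operations is simplified modulo $p$ with $O(s(T+D^2\log2n))$ field operations for the probes. Here $T$ and $D$ refer to the simplified result, and the other work does not depend on $s$. No multivariate GCD is computed.

## 5. Conclusion

We have presented an algorithm that reconstructs any rational function with $T$ terms from $2T+O(D^2\log2n)$ probes, where earlier sparse methods need of order $DT$ in the worst case. For functions of positive density, and for arbitrary functions over large primes, the leading term drops to $T$ or arbitrarily close to it. This matches the lower bound. On an explicit five-variable family, the count is smaller than that of the method in FIRE 7 by factors of about 10 at degree 20 and about 20 at degree 40 in each variable.

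These results concern the number of probes. The effect on running times for physical reductions will depend on the sparsity of the coefficients and on the cost of the linear systems, and it remains to be measured. It is also open whether $(1+\varepsilon)T$ probes suffice in polynomial time for very sparse functions when $p$ has only $O(n\log D)$ bits.
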